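\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gl}{gl}
\renewcommand{\k}{\Bbbk}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\sq}{\mathsf{q}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

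\begin{document}

\title[Fibers of characters for Galois orders]{Fibers of characters for Galois orders:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Futorny and Ovsienko: if $U$ is a
Galois order over $\Ga$, then a character of $\Ga$ with finite stabilizer
occurs in at least one and at most finitely many simple $U$-modules. The
proof uses neither completions nor the theory of Harish-Chandra
subalgebras, and it needs the order condition on one side only. We also
bound the Gelfand-Tsetlin multiplicities without assuming that $U$ is
free over $\Ga$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a commutative algebra which is a finite module over a
subalgebra $A$. Each character of $A$ has at least one extension to $B$,
and only finitely many. If $\sm$ is the kernel of the character, the
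first claim follows from Nakayama's lemma, which gives $B\sm\ne B$. The
second holds because $B/B\sm$ is finite dimensional. Our aim is to show
that much the same two arguments work for Galois orders, although these
algebras are noncommutative and usually infinite over their commutative
subalgebra.

Let $\Ga$ be a commutative subalgebra of an algebra $U$ over a field
$\k$, and let $\sm\in\Specm\Ga$. The \emph{fiber} $\Phi(\sm)$ is the set
of maximal left ideals $J\subset U$ containing $\sm$, taken up to
isomorphism of the simple modules $U/J$. The model case is $U(\gl_n)$
with its Gelfand-Tsetlin subalgebra \cite{DFO,O}. Other examples are
finite $W$-algebras of type $A$ \cite{FMO}, the algebra $U_q(\gl_n)$
\cite{H1} and quantized Coulomb branches \cite{W}. All of them fit into
the following setting, due to Futorny and Ovsienko \cite{FO1}.

\emph{Throughout, $\k$ is algebraically closed of characteristic $0$,
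$\Ga$ is a finitely generated commutative domain over $\k$ with field of
fractions $K$, $L/K$ is a finite Galois extension with group $G$, and
$\cM\subset\Aut_\k L$ is a submonoid normalized by $G$.} We write
$\cL=L*\cM$ for the skew monoid ring and $\cK=\cL^G$ for its invariants.

\begin{definition}[\cite{FO1}]
A \emph{Galois ring} over $\Ga$ is a subring $\Ga\subset U\subset\cK$,
finitely generated over $\Ga$, with $KU=UK=\cK$. It is a \emph{right
Galois order} if $U\cap V$ is a finitely generated right $\Ga$-module for
each finite dimensional right $K$-subspace $V\subset\cK$. It is a
\emph{Galois order} if the left-handed condition holds as well.
\end{definition}

In \cite{FO1,FO2} it is also required that distinct elements of $\cM$
differ on $K$. We shall not need this.

Let $\La$ be the integral closure of $\Ga$ in $L$. A \emph{lifting} of
$\sm$ is a maximal ideal $\ell$ of $\La$ containing $\sm$. If $U$ is a
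right Galois order, then $\cM$ acts on $\Specm\La$
(Subsection~\ref{sub-orders}), and $\cM_\ell$ denotes the stabilizer of
$\ell$. The main result is as follows.

\begin{theoremA}
Let $U$ be a right Galois order over $\Ga$ and $\sm\in\Specm\Ga$.
\begin{enumerate}
\item If $\cM_\ell$ is finite for some lifting $\ell$ of $\sm$, then
$\Phi(\sm)$ is non-empty.
\item If $\cM_\ell$ is finite for every lifting $\ell$ of $\sm$, then
$\Phi(\sm)$ is finite.
\end{enumerate}
\end{theoremA}

This contains the main theorem of Futorny and Ovsienko
\cite[Theorem~A]{FO2}, where (2) is stated for two-sided orders. For
normal $\Ga$ the liftings of $\sm$ have conjugate stabilizers, and both
hypotheses are the condition $|\cM_\sm|<\infty$ of \cite{FO2}.
Remark~\ref{rem-reading} shows that (2) requires all liftings in general.
It also shows that the fiber must be counted up to isomorphism, as is
done in the proof in \cite{FO2}.

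In \cite{FO2}, part (1) is deduced from the Artin-Rees lemma. For part
(2), one builds the category of \cite{DFO}, whose morphism spaces are
completions of $U$, and identifies its discrete modules with
Gelfand-Tsetlin modules. One then proves that the endomorphism ring of
$\sm$ is finite over the completion of $\Ga$. That argument is carried
out for a group $\cM$ and normal $\Ga$, a general $\Ga$ being referred to
its normalization. Schwarz \cite{S} follows the same route in arbitrary
characteristic, for a group $\cM$. For the smaller class of principal
Galois orders, Hartwig \cite{H1} constructs simple modules directly, and
Webster \cite{W} obtains finiteness from the completed algebra of a flag
order. See \cite{H2} for a Hopf-algebraic version.

We keep one idea from this work. A suitable element of $\Ga\otimes\Ga$
deletes from $u\in U$ all terms that cannot lead from $\sm$ back to $\sm$
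(compare \cite[Lemma~5.2]{FO1} and \cite[Lemma~5.3]{FO2}). We apply it
directly, with no approximation or limit. Applied to the coefficient of
the identity of $\cM$, it reduces (1) to Nakayama's lemma. Applied to an
eigenvector, it reduces (2) to a dimension count whenever $\Ga$ is normal
\emph{or} $\cM$ is a group. In these cases the whole proof is finished by
Corollary~\ref{cor-finite}.

If $\Ga$ is not normal and $\cM$ is not a group, infinitely many terms
may survive (Remark~\ref{rem-infinite}). Nor can we simply replace $\Ga$
by its normalization, which $U$ need not contain. Two more lemmas, ending
with the Cayley-Hamilton theorem, settle this case. They also give the
following estimate, in which $N(\sm)$ is the space of vectors of $N$
killed by a power of $\sm$.

\begin{theoremB}
Let $U$ be a right Galois order over a normal $\Ga$, and let $\ell$ be a
lifting of $\sm$ with $\cM_\ell$ finite. Then
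$$\sum_{N\in\Phi(\sm)}\dim_\k N(\sm)\le|\{\mu\in\cM\mid\mu\ell\in G\ell\}|.$$
\end{theoremB}

Estimates of this type are given in \cite[Theorem~5.2(3)]{FO2} and in
\cite{W} under freeness assumptions. In Section~\ref{sec-gl} we apply
Theorem~B to $\gl_n$. No result about Galois orders is quoted in the
proofs of Theorems A and B.

\section{Preliminaries}

\subsection{Notations}
Modules over $U$ are left modules, and $\otimes$ means $\otimes_\k$. We
identify a maximal ideal $\spp$ of an affine algebra $A$ with the
corresponding character, and write $a(\spp)\in\k$ for its value at
$a\in A$. For $F=\sum a_i\otimes b_i\in A\otimes A$ we put
$F(\sq,\spp)=\sum a_i(\sq)b_i(\spp)$. The identity of $\cM$ is $e$.

\subsection{Integral extensions}
Let $\tilde\Ga=\La\cap K=\La^G$ be the normalization of $\Ga$. We use the
following standard facts \cite[Ch.~V]{B}.
\begin{itemize}
\item $\La$ is a finite $\Ga$-module. Hence each $\sm$ has finitely many
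liftings, and $c\tilde\Ga\subset\Ga$ for some nonzero $c\in\Ga$.
\item Every character of a subalgebra between $\Ga$ and $\La$ extends to
$\La$.
\item The liftings of a maximal ideal of $\tilde\Ga$ form one $G$-orbit.
\end{itemize}
The localization of $\La$ at $\ell$ is denoted by $\cO_\ell$. It is a
normal noetherian local ring.

\subsection{Galois orders}\label{sub-orders}
From now on $U$ is a right Galois order. In $\cL$ we have
$a\mu=\mu\,\mu^{-1}(a)$ for $a\in L$ and $\mu\in\cM$, and $G$ acts by
$g(\mu a)=(g\mu g^{-1})g(a)$. We write coefficients on the right,
$$x=\sum_{\mu\in\cM}\mu x_\mu\quad(x_\mu\in L),\qquad
\supp x=\{\mu\mid x_\mu\ne0\}.$$
An element $F=\sum a_i\otimes b_i$ of $L\otimes L$ acts on $\cL$ by
$F\cdot x=\sum a_ixb_i$. This action is diagonal:
\begin{equation}\label{eq-diag}
(F\cdot x)_\mu=\rho_\mu(F)\,x_\mu,\qquad\text{where }
\rho_\mu(F)=\sum\mu^{-1}(a_i)b_i .
\end{equation}
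Each $\rho_\mu:L\otimes L\to L$ is an algebra homomorphism.

For a finite $S\subset\cM$ put $U(S)=\{u\in U\mid\supp u\subset S\}$.
This is a $\Ga$-bimodule. The elements of $\cK$ supported in $S$ form a
finite dimensional right $K$-space, so \emph{$U(S)$ is a finitely
generated right $\Ga$-module}.

In particular, if $v$ is a vector of a $U$-module and $\sm v=0$, then
$\Ga uv\subset U(\supp u)v$ is finite dimensional for all $u\in U$. Thus
the modules $N$ in $\Phi(\sm)$ are locally finite over $\Ga$. They are
exactly the simple Gelfand-Tsetlin modules with $N(\sm)\ne0$.

The next lemma is known \cite[Proposition~2.4]{FO2}. We include a proof.

\begin{lemma}\label{lem-integral}
$\mu^{-1}(\La)\subset\La$ for every $\mu\in\cM$.
\end{lemma}

\begin{proof}
The sum of the $G$-conjugates of $\mu$ lies in $\cK=UK$, so $u_\mu\ne0$
for some $u\in U$. The $\mu$-coefficients of the elements of
$U(\supp u)$ form a nonzero finitely generated $\Ga$-submodule of $L$. By
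\eqref{eq-diag} it is stable under multiplication by $\mu^{-1}(\Ga)$.
Hence $\mu^{-1}(\Ga)\subset\La$. Finally, $\mu^{-1}(\La)$ is integral
over $\mu^{-1}(\Ga)$.
\end{proof}

So the monoid $\cW=\cM G\subset\Aut_\k L$ acts on $\Specm\La$ by
$a(w\ell)=(w^{-1}(a))(\ell)$. For $F\in\La\otimes\La$ we have
$\rho_\mu(F)\in\La$ and
\begin{equation}\label{eq-value}
\rho_\mu(F)(\ell)=F(\mu\ell,\ell).
\end{equation}

\begin{lemma}\label{lem-finite}
If $\cM_\ell$ is finite and $\ell\in\cW\ell'$, then only finitely many
$w\in\cW$ satisfy $w\ell=\ell'$.
\end{lemma}

\begin{proof}
If $w,w'\in\cM g$ both fix $\ell$, then $w'w^{|G|-1}$ lies in
$\cM g^{|G|}=\cM$, hence in $\cM_\ell$. So each $\cM g$ contains at most
$|\cM_\ell|$ elements fixing $\ell$, and the stabilizer of $\ell$ in
$\cW$ is finite. If $w_0\ell'=\ell$, then $w\mapsto w_0w$ embeds the set
in question into this stabilizer.
\end{proof}

\section{Representations of Galois orders}

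\subsection{Extension of characters}
Let $A$ be $\Ga$ or $\tilde\Ga$. For $\spp,\sq\in\Specm A$ let
$S(\spp,\sq)$ be the set of $\mu\in\cM$ that take some lifting of $\spp$
to a lifting of $\sq$.

\begin{lemma}\label{lem-cut}
For every $x\in\cL$ there is $F\in A\otimes A$ with $F(\sq,\spp)=1$ and
$\supp(F\cdot x)\subset S(\spp,\sq)$.
\end{lemma}

\begin{proof}
Let $\mu\in\cM$, and suppose that the character $F\mapsto F(\sq,\spp)$ of
$A\otimes A$ vanishes on $(A\otimes A)\cap\Ker\rho_\mu$. Then it factors
through the subalgebra $\rho_\mu(A\otimes A)$ of $\La$, and so extends to
a character $\ell$ of $\La$. By \eqref{eq-value}, $\ell$ lifts $\spp$ and
$\mu\ell$ lifts $\sq$, that is, $\mu\in S(\spp,\sq)$.

Hence for each $\mu\notin S(\spp,\sq)$ there is $F_\mu\in A\otimes A$
with $\rho_\mu(F_\mu)=0$ and $F_\mu(\sq,\spp)=1$. Let $F$ be the product
of the $F_\mu$ over $\mu\in\supp x\setminus S(\spp,\sq)$, and apply
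\eqref{eq-diag}.
\end{proof}

\begin{lemma}\label{lem-bounded}
If $\cM_\ell$ is finite and $\ell\in\cM\mu\ell$, then the coefficients
$u_\mu$, $u\in U$, generate a finitely generated $\cO_\ell$-submodule of
$L$.
\end{lemma}

\begin{proof}
Take $A=\tilde\Ga$, and let $\spp$ and $\sq$ lie under $\ell$ and
$\mu\ell$. If $\nu\in S=S(\spp,\sq)$, then $g'\nu g\ell=\mu\ell$ for some
$g,g'\in G$. So $S$ is finite by Lemma~\ref{lem-finite}. Fix a nonzero
$c\in\Ga$ with $c\tilde\Ga\subset\Ga$.

Given $u\in U$, choose $F$ by Lemma~\ref{lem-cut}. Then $c(F\cdot u)c$
lies in $U(S)$, and its $\mu$-coefficient is
$c\,\mu^{-1}(c)\rho_\mu(F)u_\mu$. By \eqref{eq-value}, $\rho_\mu(F)$ is a
unit of $\cO_\ell$. Thus $c\,\mu^{-1}(c)u_\mu$ lies in the
$\cO_\ell$-module generated by the $\mu$-coefficients of $U(S)$. This
module is finitely generated and does not depend on $u$, and $\cO_\ell$
is noetherian.
\end{proof}

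\begin{proposition}\label{prop-exist}
If $\ell$ is a lifting of $\sm$ and $\cM_\ell$ is finite, then
$U\sm\ne U$.
\end{proposition}

\begin{proof}
The $\cO_\ell$-module $E$ generated by the $u_e$, $u\in U$, contains $1$
and is finitely generated by Lemma~\ref{lem-bounded}. Since
$(ua)_e=u_ea$ for $a\in\Ga$, the equality $U=U\sm$ would give $E=E\sm$.
This contradicts Nakayama's lemma.
\end{proof}

\subsection{Finiteness of extensions of characters}
The bound in the next proposition is of the kind found in
\cite[Theorem~5.2(1)]{FO2}.

\begin{proposition}\label{prop-count}
If $S=S(\sm,\sm)$ is finite, then
$$\sum_{N\in\Phi(\sm)}\dim_\k N(\sm)\le\dim_\k U(S)/U(S)\sm<\infty.$$
\end{proposition}

\begin{proof}
Let $N_1,\dots,N_r\in\Phi(\sm)$ be pairwise non-isomorphic, and choose
nonzero $v_i\in N_i$ with $\sm v_i=0$. The vector $v=(v_1,\dots,v_r)$
generates $N=\bigoplus N_i$, because every $N_i$ is a quotient of $Uv$.

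Let $y=uv\in N(\sm)$. By Lemma~\ref{lem-cut} there is
$F=\sum a_j\otimes b_j\in\Ga\otimes\Ga$ with $F(\sm,\sm)=1$ and
$F\cdot u\in U(S)$. Then $(F\cdot u)v=\gamma y$, where
$\gamma=\sum b_j(\sm)a_j\in1+\sm$. Since $\gamma$ is invertible modulo
every power of $\sm$, we get $y\in\Ga\gamma y\subset U(S)v$. So $N(\sm)$
is contained in $U(S)v$, which is a quotient of the finite dimensional
space $U(S)/U(S)\sm$.
\end{proof}

\begin{corollary}\label{cor-finite}
Suppose that $\Ga$ is normal or $\cM$ is a group. If all liftings of
$\sm$ have finite stabilizers, then $\Phi(\sm)$ is finite and
$\dim_\k N(\sm)<\infty$ for all $N\in\Phi(\sm)$.
\end{corollary}

\begin{proof}
Let $\ell$ and $\ell'=\mu\ell$ be liftings of $\sm$. Then
$\ell\in G\ell'$ in the first case, and $\ell=\mu^{-1}\ell'$ in the
second. By Lemma~\ref{lem-finite}, $S(\sm,\sm)$ is finite, and
Proposition~\ref{prop-count} applies.
\end{proof}

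\subsection{Finiteness in the general case}
Let $X$ be the set of liftings of $\sm$, and assume that all of them have
finite stabilizers. The idea is to discard those $\mu$ which move a point
of $X$ to another point of $X$ with no way back. For $\ell\in X$ put
$$Z_\ell=\sum_{\mu\ell\in X,\ \ell\notin\cM\mu\ell}\cL\mu,\qquad
Y_\ell=\cL/Z_\ell,\qquad
H_\ell=\{\mu\in\cM\mid\mu\ell\in X,\ \mu\notin Z_\ell\}.$$
The elements of $\cM$ outside $Z_\ell$ form a right $L$-basis of
$Y_\ell$, and $e\in H_\ell$. Every $\mu\in H_\ell$ satisfies
$\ell\in\cM\mu\ell$, so $H_\ell$ is finite by Lemma~\ref{lem-finite}.

For $N\in\Phi(\sm)$ let $N^\ell$ be the $(U,\La)$-bimodule $N$ on which
$\La$ acts from the right through the character $\ell$. We say that $N$
\emph{occurs at $\ell$} in a $(U,\La)$-bimodule if $N^\ell$ is a
subquotient of it. The first half of the next proof is a standard device
from the theory of finite centralizing extensions
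(cf.\ \cite[Ch.~10]{MR}).

\begin{lemma}\label{lem-occurs}
For each $N\in\Phi(\sm)$ there is $\ell\in X$ such that $N$ occurs at
$\ell$ in $Y_\ell$.
\end{lemma}

\begin{proof}
Write $N=U/J$ with $U\sm\subset J$. Then $N$ is a $(U,\Ga)$-bimodule with
$N\sm=0$. By Zorn's lemma, choose a $(U,\Ga)$-subbimodule $J'\subset\cL$
maximal subject to $J'\cap U=J$. Then $N$ is essential in $\cL/J'$, so
$N^n$ is essential in $(\cL/J')^n$ for all $n$.

Let $\lambda_1,\dots,\lambda_n$ generate the $\Ga$-module $\La$. The map
$$\cL\to(\cL/J')^n,\qquad x\mapsto(x\lambda_i+J')_i,$$
is $(U,\Ga)$-linear. Its kernel $J''=\{x\mid x\La\subset J'\}$ is a
$(U,\La)$-subbimodule not containing $1$. The image is nonzero and
therefore meets $N^n$, so $\cL/J''$ contains a $(U,\Ga)$-subbimodule
$N'\simeq N$. Now $N'\La$ is a nonzero quotient of
$N\otimes(\La/\sm\La)$, which has a composition series with factors
$N^\ell$, $\ell\in X$. Hence $N$ occurs in $\cL$ at some point of $X$.

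Among such points choose $\ell$ with $\cM\ell$ minimal under inclusion.
Suppose that $N$ occurs at $\ell$ in $Z_\ell$. Being simple, $N^\ell$ is
then a subquotient of one of the summands $\cL\mu$. The $U$-isomorphism
$\cL\to\cL\mu$, $x\mapsto x\mu$, satisfies $(xa)\mu=(x\mu)\mu^{-1}(a)$.
So $N$ occurs in $\cL$ at $\mu\ell\in X$. This is impossible, since
$\cM\mu\ell\subsetneq\cM\ell$. Therefore $N$ occurs at $\ell$ in
$\cL/Z_\ell$.
\end{proof}

\begin{lemma}\label{lem-CH}
Let $N_1,\dots,N_r\in\Phi(\sm)$ be pairwise non-isomorphic and occur at
$\ell$ in $Y_\ell$. Put $D_i=\End_UN_i$. Then
$\sum_i\dim_{D_i}N_i(\sm)\le|H_\ell|$.
\end{lemma}

\begin{proof}
We drop the index $\ell$ from $Y_\ell$, $H_\ell$ and $\cO_\ell$. Let
$p:Y\to Y$ be the projection onto the right $L$-span of $H$ along the
other basis vectors. The maps $\rho_\mu$ send $\Ga\otimes\cO$ to $\cO$.

\emph{Step 1. For each $x\in Y$ there is $F\in\Ga\otimes\cO$ with
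$F\cdot x=F\cdot px=px$ and $F(\sm,\ell)=1$.}
Let $\mu\in H$, and let $\nu\notin H$ be a basis vector. Then
$\nu\ell\notin X$, so some $a\in\sm$ has $a(\nu\ell)\ne0$, while
$a(\mu\ell)=0$. The elements
$$a\otimes1-1\otimes\mu^{-1}(a)\in\Ker\rho_\mu,\qquad
a\otimes1-1\otimes\nu^{-1}(a)\in\Ker\rho_\nu$$
differ by a unit of $\Ga\otimes\cO$. By the Chinese remainder theorem,
there is $F$ with $\rho_\mu(F)=1$ for all $\mu\in H$ and $\rho_\nu(F)=0$
for the other basis vectors $\nu$ appearing in $x$. Also
$F(\sm,\ell)=\rho_e(F)(\ell)=1$. This proves the claim. In particular,
$p$ preserves every $(U,\cO)$-subbimodule of $Y$.

\emph{Step 2. For $u\in U$, the characteristic polynomial $f$ of the
right $L$-linear operator $T:x\mapsto p(ux)$ on $pY$ has coefficients in
$\cO$.}
Let $M$ be the image of $U\cO$ in $Y$. By Step~1, $T$ preserves $pM$, and
by Lemma~\ref{lem-bounded}, $pM$ is finitely generated over $\cO$. By
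Galois descent, an $L$-space with a semilinear $G$-action is spanned by
its invariants. So $\cL=\cK L=UL$, and $pM$ spans $pY$. Thus $T$ is
integral over $\cO$, and the claim follows because $\cO$ is normal. Let
$\bar f\in\k[t]$ be the reduction of $f$. It is monic of degree $|H|$.

\emph{Step 3. If $0\ne y\in N_i(\sm)$ and $uy=\alpha y$ with
$\alpha\in\k$, then $\bar f(\alpha)=0$.}
Let $\theta:M'\to N_i^\ell$ be an epimorphism from a subbimodule
$M'\subset Y$. Localizing at $\ell$, we may assume that $\theta$ is a map
of $(U,\cO)$-bimodules. Suppose that $x\in M'$ and
$\theta(x)\in N_i(\sm)$. Take $F=\sum a_j\otimes b_j$ from Step~1 and put
$\gamma=\sum b_j(\ell)a_j\in1+\sm$. Then
$\gamma\theta(x)=\theta(px)=\gamma\theta(px)$. The first equality shows
that $\theta(px)\in N_i(\sm)$. Since $\gamma$ is injective on $N_i(\sm)$,
we obtain $\theta(px)=\theta(x)$.

Hence $y=\theta(x)$ for some $x\in pM'$, and by induction
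$\theta(T^jx)=\alpha^jy$ for all $j\ge0$. Applying $\theta$ to the
Cayley-Hamilton identity $f(T)x=0$ gives $\bar f(\alpha)y=0$.

To finish, choose finitely many $D_i$-independent vectors in each
$N_i(\sm)$, say $y_1,\dots,y_s$ in total, and distinct
$\alpha_1,\dots,\alpha_s\in\k$. By the density theorem, some $u\in U$
satisfies $uy_j=\alpha_jy_j$ for all $j$. By Step~3,
$s\le\deg\bar f=|H|$.
\end{proof}

\subsection{Proof of Theorem A}
By Proposition~\ref{prop-exist}, $U\sm$ lies in a maximal left ideal,
which proves (1). If $\Ga$ is normal or $\cM$ is a group, (2) is
Corollary~\ref{cor-finite}. In general, Lemmas~\ref{lem-occurs} and
\ref{lem-CH} give $|\Phi(\sm)|\le\sum_{\ell\in X}|H_\ell|<\infty$. \qed

\begin{remark}\label{rem-reading}
The following Galois orders, both with $L=K$, explain the form of
Theorem~A(2).

(a) Let $\Ga=\k[z_1,z_2,z_3]$, $U=\Ga*S_3$ and $\sm=(z_1,z_2,z_3)$. Then
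$U/U\sm=\k S_3$ has infinitely many maximal left ideals, although
$\cM=S_3$ is finite. So ideals with isomorphic quotients have to be
identified.

(b) Let $\Ga=\{a\in\k[z]\mid a(0)=a(1)\}$, let $\sm$ be its node, and let
$U=\k[z]*\langle\sigma\rangle$ with $\sigma(z)=2z$. The lifting $z=1$ has
trivial stabilizer. Yet $\Phi(\sm)$ contains the one-dimensional modules
$z\mapsto0$, $\sigma\mapsto\alpha$ for all $\alpha\in\k^*$. So one finite
stabilizer does not suffice.
\end{remark}

\begin{remark}\label{rem-infinite}
The set $S(\sm,\sm)$ can be infinite when all liftings have trivial
stabilizers. Let $\Ga=\{a\in\mathbb C[z]\mid a(-1)=a(1)\}$ with node
$\sm$, and let $U=\mathbb C[z]*\cM$. Here $\cM$ is the monoid of maps of
the line generated by $z\mapsto z+1$ and $z\mapsto qz$, with $q$
transcendental. Its elements have the form $z\mapsto q^nz+h(q)$, where
the polynomial $h$ has nonnegative integer coefficients. So only $e$
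fixes $1$ or $-1$, but all the maps $z\mapsto q^n(z+1)+1$ take $-1$
to~$1$.
\end{remark}

\subsection{Proof of Theorem B}
Here $X=G\ell$, so all liftings have finite stabilizers. Each $g\in G$
acts on $\cL$ fixing $U$ pointwise, and carries $Z_\ell$ onto
$Z_{g\ell}$. Hence $N$ occurs at $\ell$ in $Y_\ell$ if and only if it
occurs at $g\ell$ in $Y_{g\ell}$. By Lemma~\ref{lem-occurs}, every
$N\in\Phi(\sm)$ occurs at $\ell$ in $Y_\ell$. By
Corollary~\ref{cor-finite}, $N(\sm)$ is finite dimensional. So each
endomorphism of $N$ has an eigenvalue, and $\End_UN=\k$. It remains to
apply Lemma~\ref{lem-CH} and to note that $\mu\ell\in G\ell$ for all
$\mu\in H_\ell$. \qed

\section{Gelfand-Tsetlin modules for $\gl_n$}\label{sec-gl}

Let $\La=\k[\lambda_{ij}\mid1\le j\le i\le n]$. The group
$G=S_1\times\dots\times S_n$ permutes the variables within each row, and
$\cM=\mathbb Z^{n(n-1)/2}$ translates those in the first $n-1$ rows. For
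these data $U(\gl_n)$ is a Galois order over its Gelfand-Tsetlin
subalgebra $\Ga\simeq\La^G$ (\cite[Proposition~7.2]{FO1}; see \cite{H1}
for a direct proof).

\begin{corollary}
For $U=U(\gl_n)$ and every $\sm\in\Specm\Ga$,
$$1\le|\Phi(\sm)|\le\sum_{N\in\Phi(\sm)}\dim_\k N(\sm)\le1!\,2!\cdots(n-1)!.$$
\end{corollary}

\begin{proof}
The algebra $\Ga$ is normal, and $\cM$ acts freely on $\Specm\La$. If
$\mu\ell=g\ell$, then $\mu$ is determined by the first $n-1$ components
of $g$. Now apply Theorems A and B.
\end{proof}

This bound is known \cite[Corollary~6.1]{FO2}, \cite{W}. The proof in
\cite{FO2} relies on the theorem that $U(\gl_n)$ is free over $\Ga$,
which is not needed here.

\end{document}
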